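\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}

\def\pf{\noindent \emph{Proof.}\ }
\def\qed{{\quad\rule{1mm}{3mm}\,}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\aut}{{\rm aut}}
\newcommand{\emb}{{\rm emb}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}\newtheorem{Rem}{Remark}

\begin{document}

\title{Limit Laws for All Patterns in Uniform Tree-Child Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limit law of the number of occurrences of every connected pattern, on the fringe or not, in a uniformly random tree-child network with $n$ leaves. The law is governed by the defect of the pattern, which counts its independent cycles and its tree nodes with two non-reticulation children. It is normal for defect $0$, compound Poisson for defect $1$, and degenerate for larger defect. The limits hold jointly and their parameters can be computed. In particular, the number of cherries is asymptotically Poisson with mean $1/24$, and the networks have a local limit. This solves an open problem of Fuchs, Liu and Yu.
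\end{abstract}

\vspace*{0.25cm}{\it Keywords:} Phylogenetic network, tree-child network, pattern, central limit theorem, Poisson approximation, local limit.

\vspace*{0.25cm}{\it Mathematics subject classification (2020):} 05C20, 05C80, 60C05, 60F05, 92D15.

\section{Introduction}

Counts of small patterns are basic statistics for random models of evolution. For phylogenetic trees their limit laws are well understood; see \cite{ChFu,KeSt}. For phylogenetic networks, the local shape has been described for classes that stay close to trees, such as level-$k$ networks \cite{St} and simplex networks \cite{MaSt1}. Patterns have also been studied in ranked tree-child networks \cite{BiLaSt,FuLiYu}, which are generated by a simple Markov process.

Fuchs, Liu and Yu \cite{FuLiYu} ended their work on ranked networks by asking for the corresponding results for tree-child networks themselves. They guessed that the number of cherries has a Poisson limit, and observed that no method was available for this or any other pattern. In this paper we answer their question for all patterns, including those which do not lie on the fringe.

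We first fix the terminology. A {\it phylogenetic network} is a directed acyclic graph without double edges whose nodes are a {\it root} with (in-degree, out-degree) equal to $(0,1)$, {\it leaves} with degrees $(1,0)$ labeled by $1,\ldots,n$, {\it tree nodes} with degrees $(1,2)$ and {\it reticulations} with degrees $(2,1)$. An edge whose head is not a reticulation is a {\it lineage}.

\begin{Def}
A phylogenetic network is tree-child if a lineage starts at each of its non-leaf nodes. A tree node at which two lineages start is called free.
\end{Def}

Let $\TC_n$ be the number of tree-child networks with $n$ leaves, and let $\cN_n$ be one of them, chosen uniformly at random. A tree-child network with $k$ reticulations has $n+k-1$ tree nodes, of which $n-1-k$ are free. It is {\it maximal} if $k=n-1$, and $\TC_{n,n-1}$ denotes the number of maximal networks.

\begin{Def}
A pattern $H$ is a finite connected directed acyclic graph without double edges in which each node is declared to be a leaf, a tree node or a reticulation. The degrees of a node are at most those of its type, no reticulation has a reticulation child, and no tree node has two. The defect of $H$ is
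\[
d(H):=(\#\text{edges}-\#\text{nodes}+1)+\#\{\text{tree nodes at which two lineages of $H$ start}\}.
\]
We denote by $X_n(H)$ the number of subgraphs of $\cN_n$ which are isomorphic to $H$, types included.
\end{Def}

A pattern is a {\it fringe pattern} if all its nodes have full degrees, except that some tree nodes, its {\it entries}, have no parent. With ranks forgotten, the patterns of \cite{FuLiYu} are of this kind. Examples are the {\it cherry} (a tree node with two leaves as children) and the {\it trident} (a reticulation and its two parents, each of the three having a leaf as a child).

We next recall what is known about $\cN_n$. McDiarmid, Semple and Welsh \cite{DiSeWe} showed that it typically has $o(n)$ cherries. Fuchs, Yu and Zhang \cite{FuYuZh} encoded maximal networks by words and proved that
\begin{equation}\label{fyz}
\TC_{n,n-1}=\Theta\left(n!^2\,12^n\,e^{a_1(3n)^{1/3}}n^{-5/3}\right),
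\end{equation}
where $a_1$ is the largest zero of the Airy function. Chang et al.\ \cite{ChFuLiWaYu} proved that the number of free nodes tends to ${\rm Poisson}(1/2)$, and deduced that the mean number of cherries is bounded. Recently, (\ref{fyz}) was sharpened to asymptotic expansions by Maci\'a and Stufler \cite{MaSt2} and by Pons Viver \cite{Po}. The latter also obtained a $5/8$ law for the leaves of maximal networks, while the former name the asymptotic shape of $\cN_n$ as a central open problem. Tridents in networks with one reticulation are counted in \cite{Liu}.

Our main result is the following classification.

\begin{thm}\label{main-1}
Let $H$ be a pattern. As $n\rightarrow\infty$, the following holds.
\begin{description}
\item[(A)] If $d(H)=0$, there are rational numbers $\mu>0$ and $\sigma^2\geq0$ such that
\[
\frac{X_n(H)-\mu n}{\sqrt n}\dto N(0,\sigma^2).
\]
Moreover, $\sigma^2>0$ if and only if $H$ contains a lineage.
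\item[(B)] If $d(H)=1$, then, with convergence of all moments,
\[
X_n(H)\dto\Pi_1+2\Pi_2+\cdots+J\Pi_J
\]
for some $J$, where the $\Pi_j$ are independent Poisson variables whose means are not all zero.
\item[(C)] If $d(H)\geq2$, then $X_n(H)\rightarrow0$ in $L_1$.
\end{description}
For finitely many patterns these limits hold jointly. The limits in (A) form a Gaussian vector which is independent of the limits in (B).
\end{thm}

The constants in (A) come from a finite linear recursion and those in (B) from explicit integrals. For fringe patterns the mean has a closed form.

\begin{thm}\label{main-2}
If $F$ is a fringe pattern with $\ell$ leaves, $s$ entries and $\aut(F)$ automorphisms, then $d(F)=\ell-2s+1$ and
\[
\E X_n(F)\sim\frac{n^{1-d(F)}}{12^{\ell-s}\,\aut(F)}.
\]
The numbers $C_n$ of cherries and $T_n$ of tridents in $\cN_n$ satisfy
\[
C_n\dto{\rm Poisson}(1/24),\qquad\frac{T_n-n/24}{\sqrt{17n/576}}\dto N(0,1),
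\]
and the number of triangles (cycles with three nodes) tends to ${\rm Poisson}(1)$.
\end{thm}

Thus the guess of \cite{FuLiYu} is correct. Since Theorem~\ref{main-1} is not restricted to the fringe, it also gives quenched local convergence.

\begin{cor}\label{local}
For every $R$, the empirical distribution of the radius-$R$ neighborhoods of the nodes of $\cN_n$ converges in probability to a deterministic law, which is concentrated on trees.
\end{cor}

A similar trichotomy holds for random graphs with given degrees; see Janson \cite{Ja2}. The difficulty here is acyclicity, a global constraint which is responsible for the Airy term in (\ref{fyz}).

The proof is organized as follows. In Section~\ref{forward}, we grow a uniform maximal network along a random binary tree. This is a rearrangement of the encoding of \cite{FuYuZh}. The steps of the growth process have a drift which we do not know explicitly and which is not negligible on the scale $\sqrt n$. The key observation is that this drift is itself almost a martingale. In Section~\ref{trees}, this allows us to reduce the counts of tree-like patterns to a linear recursion, as for urn models \cite{Ja1}. Section~\ref{cycles} treats patterns with cycles by the method of moments. In Section~\ref{general}, we pass from maximal to arbitrary networks and prove the results above. Section~\ref{con} lists some open questions.

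\section{A Forward Construction}\label{forward}

Throughout, constants may depend on the patterns under consideration, and {\it short} means of length bounded by such a constant. Distances and cycles ignore the directions of edges. Since degrees are at most $3$, changing one edge changes the count of a connected pattern by $O(1)$.

Let $m:=2n-1$ and let $\cT$ be a plane binary tree with $n$ leaves. We identify its vertices with the {\it times} $1,\ldots,m$ in breadth-first order, that is, level by level from left to right. Put $\omega_t:=+1$ if $t$ is internal and $\omega_t:=-1$ otherwise, and
\[
h_t:=1+\omega_1+\cdots+\omega_t,\qquad h^*:=\max_th_t.
\]
Trees correspond bijectively to paths with $h_t\geq1$ for $t<m$ and $h_m=0$. The children of an internal vertex $t$ are $t+h_{t-1}$ and $t+h_{t-1}+1$.

We build graphs $G_0,\ldots,G_m$. The graph $G_t$ has $h_t$ outgoing half-edges, called {\it slots}, which are reserved for the vertices $t+1,\ldots,t+h_t$. We start with the root and one slot. Step $t$ is as follows.
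\begin{itemize}
\item If $\omega_t=-1$, attach a leaf to the slot of $t$.
\item If $\omega_t=+1$, attach a tree node $b_t$ to the slot of $t$. Then choose a lineage $e_t$, subdivide it by a tree node $a_t$, and add a reticulation $r_t$ with parents $a_t$ and $b_t$. Give $b_t$ a slot for the left child of $t$, and $r_t$ a slot for the right child.
\end{itemize}
The edges {\it eligible} as $e_t$ are the lineages of $G_{t-1}$ and the slot of $t$. Their number is $w_t:=(3t-2+h_{t-1})/2$. If $t$ is the $i$-th internal vertex, then
\begin{equation}\label{wt}
w_t=t+i-1=3i-1-h_{t-1}.
\end{equation}

\begin{lmm}\label{bij}
The map $(\cT,(e_t))\mapsto G_m$ is a bijection onto the maximal tree-child networks with $n$ unlabeled leaves. Each of these has $n!$ distinct labelings.
\end{lmm}

\pf No directed cycle is created, because $r_t$ has no descendants when it is added. Hence $G_m$ is a maximal tree-child network.

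Conversely, given a maximal network, keep a queue of lineages which initially holds the edge at the root. At step $t$, remove the first lineage and walk down along lineages. On meeting a tree node whose reticulation child has not been seen, declare this child seen and walk on. Stop at a leaf, or at a tree node whose reticulation child has been seen before. In the latter case, call the node $b_t$, the child $r_t$ and its other parent $a_t$, and append the lineages starting at $b_t$ and $r_t$ to the queue.

A node is eventually visited once its parents have been, so by acyclicity all nodes are visited. The stops form a plane binary tree in breadth-first order, and $a_t$ lies on the edge of this tree above a vertex $\leq t$. Deleting the nodes in reverse order recovers the $e_t$, and the two procedures are mutually inverse. The search uses no labels, so there is no non-trivial automorphism.\qed

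\vspace*{0.25cm}
From now on, $\cT$ has probability proportional to $\prod_{t:\,\omega_t=1}w_t$, and given $\cT$ each $e_t$ is uniform among the eligible edges. Then $\cM_n:=G_m$ is a uniform maximal network. Let $\cF_t$ be the $\sigma$-field of the first $t$ steps and put
\[
\delta_t:=\E(\omega_t\mid\cF_{t-1}),\qquad\beta_t:=\E(\delta_{t+1}-\delta_t\mid\cF_{t-1}).
\]
The next lemma contains all that we need about $\cT$.

\begin{lmm}\label{path}
\begin{itemize}
\item[(a)] $\E h^*=O(n^{9/20})$.
\item[(b)] $\E\sum_t\delta_t^2=O(n^{1/3})$.
\item[(c)] $\E\sum_t|\beta_t|$ and $\E\sum_t(\delta_{t+1}-\delta_t)^2$ are $O(\log n)$, and $\E\sum_t|\delta_{t+1}-\delta_t|=O(n^{5/12}\sqrt{\log n})$.
\end{itemize}
\end{lmm}

\pf By (\ref{fyz}), (\ref{wt}) and Lemma~\ref{bij}, every tree has probability
\begin{equation}\label{density}
p(\cT)\leq2^{-m}\exp\Big(Cn^{1/3}-\frac{1}{3n}\sum_{t:\,\omega_t=1}h_{t-1}\Big).
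\end{equation}

(a) Let $y:=\lceil n^{9/20}\rceil$. If $h^*\geq2y$, then some excursion of the path above level $y$ reaches $2y$. By (\ref{density}), an excursion above $y$ of length at least $n^{0.89}$ exists with probability at most $\exp(Cn^{1/3}-n^{0.34}/6)$.

Now fix a time interval of even length $l<n^{0.89}$ and condition on the path outside it, with height $y$ at both ends. By Hoeffding's maximal inequality, at most $2^le^{-y^2/(2l)}$ fillings of the interval reach $2y$, and at most as many reach $0$. Subtracting the latter from a Catalan number shows that, for large $n$, at least $2^l/n^2$ fillings stay in $[1,y]$. Each of these has at least the weight of any excursion above $y$, because its up-steps come no earlier; see (\ref{wt}). So the interval carries an excursion reaching $2y$ with probability at most $n^2\exp(-n^{0.01}/2)$. A union bound over the intervals proves (a).

(b) We have $2^mp(\cT)=\prod_t(1+\omega_t\delta_t)$ and $\E(\log(1+\omega_t\delta_t)\mid\cF_{t-1})\geq\delta_t^2/2$. Take logarithms and expectations in (\ref{density}).

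(c) Replacing $(\omega_t,\omega_{t+1})=(-1,+1)$ by $(+1,-1)$ is an injection on trees. By (\ref{wt}), it multiplies the weight by at least $1-1/t$. Hence
\[
\beta_t=2\,\PP\big((\omega_t,\omega_{t+1})=(-1,+1)\mid\cF_{t-1}\big)-2\,\PP\big((\omega_t,\omega_{t+1})=(+1,-1)\mid\cF_{t-1}\big)\leq\frac2t.
\]
Since $\E\sum\beta_t=\E(\delta_m-\delta_1)\geq-2$, we obtain $\E\sum|\beta_t|=O(\log n)$.

Let $g(x):=|x|^{3/2}$ and $k_t:=\max(|\delta_t|,|\delta_{t+1}|)\leq1$. With $0/0:=0$, Taylor's formula gives
\[
g(\delta_{t+1})-g(\delta_t)\geq g'(\delta_t)(\delta_{t+1}-\delta_t)+\frac38\,\frac{(\delta_{t+1}-\delta_t)^2}{\sqrt{k_t}}.
\]
Summing and taking expectations yields $\E\sum(\delta_{t+1}-\delta_t)^2/\sqrt{k_t}=O(\log n)$, which implies the second claim. By (b) and H\"older's inequality, $\E\sum\sqrt{k_t}=O(n^{5/6})$. The third claim now follows from the Cauchy--Schwarz inequality.\qed

\paragraph{Complete Patterns.} An {\it event} is a reticulation $r$ with its two parents, which have the distinguished roles $a$ and $b$. It has two in-ports (at $a$ and $b$) and three out-ports (at $a$, $b$ and $r$). A leaf has one in-port. A {\it complete pattern} $K$ is an acyclic directed graph made of events and leaves, together with lineages that join out-ports to in-ports, each port being used at most once. It is {\it tree-like} if it is connected and has no cycle.

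Let $Z_K(t)$ be the number of embeddings of $K$ into $G_t$ which preserve all roles. As ports are distinguishable, an embedding of a connected $K$ is determined by the image of one node.

The nodes of $K$ other than the $a$-nodes form its {\it skeleton}. A {\it segment} is a maximal directed path of lineages whose inner nodes are $a$-nodes; an $a$-node which meets no lineage is also a segment. A segment is {\it closed} if both ends are in the skeleton, and {\it floating} if neither is.

Joining events and leaves whose skeleton nodes are linked by a closed segment partitions them into {\it pieces}. Each piece is a plane rooted tree, and an embedding maps it onto a copy of itself in $\cT$. The order of the times in such a copy is the breadth-first order of the piece, and these times differ by $O(h^*)$. A piece {\it hosts} the $a$-nodes of all segments with an end in its skeleton. It is {\it terminal} if it hosts none.

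\section{Tree-like Patterns}\label{trees}

In this section we prove a joint central limit theorem for the $Z_K(m)$ with $K$ tree-like.

A process $R(t)$, $0\leq t\leq m$, or a random variable, is {\it negligible} if $\max_t|R(t)|=O_{\PP}(n^{\gamma})$ for some $\gamma<1/2$. We write $\simeq$ for equality up to a negligible process, and $\Delta B(t):=B(t)-B(t-1)$. Note that $h^*\log n$ is negligible. We will use that a martingale starting at $0$ with predictable quadratic variation $O_{\PP}(a_n^2)$ has maximum $O_{\PP}(a_n)$, which follows from Lenglart's inequality \cite[I.3.30]{JaSh}.

\paragraph{Tests.} A {\it test} $\theta=(L,z)$ is a tree-like $L$ with a marked lineage or a marked unused port $z$. An edge eligible at step $t$ {\it passes} $\theta$ if it sits at $z$ under some embedding of $L$ into $G_{t-1}$. Let $x_t(\theta)$ be the fraction of eligible edges which pass, and let $I_t(\theta)$ indicate that $\omega_t=+1$ and $e_t$ passes. Only $h_{t-1}$ edges are slots, and one step changes the number of passing edges by $O(1)$. Therefore
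\begin{equation}\label{xt}
x_t(\theta)=\frac{2Z_L(t-1)}{3t}+O\Big(\frac{h^*}{t}\Big),\qquad x_{t+1}(\theta)-x_t(\theta)=O\Big(\frac1t\Big).
\end{equation}
We add two special tests, both with $x_t:=1$. The {\it trivial test} has $I_t:={\bf 1}\{\omega_t=+1\}$ and the {\it leaf test} has $I_t:={\bf 1}\{\omega_t=-1\}$.

In the next formulas the minus sign applies to the leaf test only. Put
\[
\pi_t(\theta):=\E(I_t(\theta)\mid\cF_{t-1})=\frac{1\pm\delta_t}{2}\,x_t(\theta),\qquad D_t(\theta):=I_t(\theta)-\frac{1\pm\omega_t}{2}\,x_t(\theta).
\]
The $D_t$ are martingale differences. Since $\omega_s=h_s-h_{s-1}$, summation by parts and (\ref{xt}) give $\sum_{s\leq t}\omega_sx_s=O(h^*\log n)$. Consequently,
\begin{equation}\label{sumI}
\sum_{s\leq t}I_s(\theta)\simeq\sum_{s\leq t}D_s(\theta)+\frac12\sum_{s\leq t}x_s(\theta).
\end{equation}

A test is {\it good} if $\sum_t(x_t(\theta)-x(\theta))^2$ is negligible for some constant $x(\theta)$. We then put $\pi(\theta):=x(\theta)/2$. A process is {\it regular} if it can be written as
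\[
B(t)=M(t)+\sum_{s\leq t}\alpha_s+R(t),
\]
where all three terms are adapted, start at $0$ and have bounded increments, $M$ is a martingale, and $R$ and $\sum\alpha_s^2$ are negligible. The following lemma is what removes the unknown drift.

\begin{lmm}\label{cross}
If $B$ is regular and $\theta$ is good, then $\sum_{s\leq t}(\pi_s(\theta)-\pi(\theta))\Delta B(s)$ is negligible.
\end{lmm}

\pf We have $2(\pi_s-\pi)=\pm x\delta_s+(x_s-x)\pm\delta_s(x_s-x)$. The sum $\sum|\delta_s(x_s-x)|$ is negligible by Lemma~\ref{path}(b) and Cauchy--Schwarz. So it suffices to treat $\sum\eta_s\Delta B(s)$ for $\eta_s=\delta_s$ and for $\eta_s=x_s-x$.

In both cases $\eta$ is bounded and predictable, and $\sum\eta_s^2$ is negligible. Hence the martingale $\sum\eta_s\Delta M(s)$ is negligible, and so is $\sum\eta_s\alpha_s$ by Cauchy--Schwarz. Summation by parts reduces $\sum\eta_s\Delta R(s)$ to $\sum R(s)(\eta_{s+1}-\eta_s)$. For $\eta_s=x_s-x$, this is $O(\max|R|\log n)$ by (\ref{xt}). For $\eta_s=\delta_s$, write
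\[
R(s)(\delta_{s+1}-\delta_s)=R(s-1)(\delta_{s+1}-\delta_s-\beta_s)+R(s-1)\beta_s+O(|\delta_{s+1}-\delta_s|).
\]
The first term is a martingale difference, and by Lemma~\ref{path}(c) all three terms have negligible sums.\qed

\paragraph{Schemes.} A {\it scheme} is a finite prefix-closed set of words $u_1,\ldots,u_k$ over $\{\text{left},\text{right}\}$, listed in breadth-first order, together with tests $\theta_1,\ldots,\theta_k$. The leaf test is not allowed at a proper prefix of another word. For a vertex $v$ of $\cT$, let $vu$ be its descendant with address $u$.

Let $S_j(t)$ be the number of $v$ such that $vu_i\leq t$ and $I_{vu_i}(\theta_i)=1$ for all $i\leq j$, and put $S_0(t):=t$. Let $Y_j(t)$ indicate that $t=vu_j$ for a $v$ with $I_{vu_i}(\theta_i)=1$ for all $i<j$. Then $Y_j$ is predictable, and
\begin{equation}\label{SY}
S_j(t)=\sum_{s\leq t}Y_j(s)I_s(\theta_j),\qquad0\leq S_{j-1}(t)-\sum_{s\leq t}Y_j(s)\leq h_t.
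\end{equation}
The inequalities hold because, once $v$ has passed the first $j-1$ tests, the vertex $vu_j$ either has been reached or owns a slot.

\begin{lmm}\label{scheme}
Assume that all tests of a scheme are good, and let $y_j:=\pi(\theta_1)\cdots\pi(\theta_{j-1})$. Then $S_j(t)-y_{j+1}t$ is regular and, with $I,\pi,D,x$ referring to $\theta_j$,
\begin{equation}\label{Sj}
S_j(t)-y_{j+1}t\simeq\pi\cdot(S_{j-1}(t)-y_jt)+\sum_{s\leq t}(Y_j(s)-y_j)(I_s-\pi_s)+y_j\sum_{s\leq t}\Big(D_s+\frac{x_s-x}{2}\Big).
\end{equation}
\end{lmm}

\pf We use induction on $j$. By (\ref{SY}), $B(t):=\sum_{s\leq t}(Y_j(s)-y_j)$ satisfies $B(t)\simeq S_{j-1}(t)-y_jt$, so it is regular. Moreover,
\[
S_j(t)=\sum_{s\leq t}(Y_j(s)-y_j)(I_s-\pi_s)+\sum_{s\leq t}(\pi_s-\pi)\Delta B(s)+\pi B(t)+y_j\sum_{s\leq t}I_s.
\]
Lemma~\ref{cross} and (\ref{sumI}) give (\ref{Sj}). Its right-hand side is regular, and both sides have bounded increments. Hence the left-hand side is regular too.\qed

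\vspace*{0.25cm}
A terminal piece $P$ of a tree-like $K$ defines a scheme as follows. The words are the addresses of the elements of $P$, and leaves get the leaf test. Deleting the skeleton of $P$ from $K$ leaves one component for each event $u$ of $P$, namely the one which contains the $a$-node of $u$. Suppress this $a$-node and mark its position. The result is the test $\theta_u$, which is trivial if nothing remains. Its pattern is smaller than $K$. Let $S_P(t)$ be the count $S_k(t)$ of this scheme.

\begin{lmm}\label{decomp}
For every tree-like $K$,
\[
Z_K(t)\simeq\sum_{P\ {\rm terminal}}S_P(t)-\sum_{z\ {\rm lineage\ of}\ K}\ \sum_{s\leq t}I_s(K,z).
\]
\end{lmm}

\pf An embedding disappears at step $s$ exactly when $e_s$ is the image of one of its lineages. This gives the second sum, and it remains to count the embeddings which appear.

Let $\rho$ be the number of nodes of $K$. Call step $s$ {\it bad} if $\omega_s=+1$ and $e_s$ is within distance $4\rho$ of a slot of $G_{s-1}$. This has conditional probability $O(h_{s-1}/s)$, so the number of bad steps is negligible.

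Consider a piece $P$ and a copy of it in $\cT$, with times $v=s_1<\cdots<s_k$. Every embedding which appears at some step $s$ corresponds to exactly one such pair $(P,v)$ with $s_k=s$: the piece is the one containing the new leaf or event. The pair determines the embedding. Below, $v$ also stands for the leaf or $b$-node created at time $v$.

Call the pair {\it disturbed} if some $s_j$ is bad, or if $e_s$ is within distance $\rho$ of $v$ in $G_{s-1}$ for some $s\in(s_1,s_k]$. In the second case the first such $s$ is bad, because until then the unfinished copy has not been subdivided and it carries a slot. Each bad step accounts for $O(1)$ pairs, so the number of disturbed pairs is negligible.

For an undisturbed pair, no edge at a node of the copy is subdivided up to step $s_k$. Hence an embedding can appear only if $P$ is terminal. Let $P$ be terminal and let $s_j$ be the time of an event $u$ of $P$. Following $K$ from $v$ through $a_{s_j}$, we inspect only edges within distance $\rho$ of $v$. None of them is a slot, since $s_j$ is not bad, and none is subdivided during $(s_j,s_k]$. So this part of $K$ is present in $G_{s_k}$ if and only if $I_{s_j}(\theta_u)=1$.

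Finally, the parts found for different $u$ are disjoint from each other and from the copy. Indeed, at step $s_j$ the earlier parts and the unfinished copy lie within distance $2\rho$ of a slot, whereas $e_{s_j}$ is at distance more than $4\rho$ from all slots. Thus an undisturbed pair gives an embedding exactly when it is counted by $S_P$.\qed

\paragraph{Normal Limit Laws.} Let $e(K)$ be the number of lineages of $K$. Define recursively
\begin{equation}\label{mu}
\mu_K:=\frac{1}{1+e(K)/3}\sum_{P\ {\rm terminal}}\ \prod_{u\in P}\pi(\theta_u),
\end{equation}
where $\pi(L,z):=\mu_L/3$, and $\pi:=1/2$ for the two special tests. Put $U_K(t):=Z_K(t)-\mu_Kt$.

\begin{lmm}\label{linear}
For every tree-like $K$, the tests $(K,z)$ are good with $x=2\mu_K/3$, and
\begin{equation}\label{lin}
U_K(t)\simeq M_K(t)+\sum_L\Lambda_{KL}\sum_{s\leq t}\frac{U_L(s-1)}{s}.
\end{equation}
Here $L$ runs over $K$ and smaller tree-like patterns, the $\Lambda_{KL}$ are rational, and $\Lambda_{KK}=-e(K)/3$. The process $M_K$ is a martingale whose increments are a fixed rational linear combination of terms $D_t(\theta)$ and $(Y_j(t)-y_j)(I_t(\theta)-\pi_t(\theta))$.
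\end{lmm}

\pf We use induction on the size of $K$. Along with the lemma we show that, for some $\gamma<1/2$ and some $C$, with probability tending to one,
\begin{equation}\label{apriori}
|U_K(t)|\leq(\sqrt t+n^{\gamma})\log^Cn\qquad\text{for all }t.
\end{equation}
In Lemma~\ref{decomp}, apply (\ref{Sj}) repeatedly to the first sum, whose tests are good by induction, and apply (\ref{sumI}) to the second. Then express all $x_s$ by (\ref{xt}). The terms linear in $t$ cancel by (\ref{mu}), and (\ref{lin}) follows.

Write (\ref{lin}) as $U_K(t)=V(t)-\kappa\sum_{s\leq t}U_K(s-1)/s$ with $\kappa:=e(K)/3\geq0$. By Azuma's inequality and induction, $V$ satisfies a bound of the form (\ref{apriori}). The difference $W:=U_K-V$ satisfies
\[
W(t)=\Big(1-\frac{\kappa}{t}\Big)W(t-1)-\frac{\kappa V(t-1)}{t},
\]
so $|W(t)|=O(\sum_{s\leq t}|V(s-1)|/s)$. This proves (\ref{apriori}).

By (\ref{xt}), after increasing $\gamma$ and $C$ we have $|x_t-x|\leq\min\{1,(t^{-1/2}+n^{\gamma}/t)\log^Cn\}$. The squares of these bounds sum to $n^{\gamma+o(1)}$, so the tests $(K,z)$ are good.\qed

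\begin{pro}\label{clt}
Let $U$ be the vector of the $U_K$ over all tree-like $K$ up to a given size. Then $U(m)/\sqrt m\dto N({\bf 0},\Sigma)$, where
\[
\Sigma=\int_0^1x^{-\Lambda}\,{\mathbf V}\,(x^{-\Lambda})^{\top}\,{\rm d}x
\]
and ${\mathbf V}$ is the rational matrix defined in the proof. The matrix $\Sigma$ is rational as well.
\end{pro}

\pf Let ${\mathbf V}_t$ be the conditional covariance matrix of $\Delta M(t)$. We first show that, for a constant matrix ${\mathbf V}$,
\begin{equation}\label{cov}
\max_t\Big\|\sum_{s\leq t}{\mathbf V}_s-t{\mathbf V}\Big\|=o_{\PP}(n).
\end{equation}
The entries of ${\mathbf V}_t$ are polynomials in $\delta_t$, in fractions $x_t(\theta)$, in fractions $x_t(\theta\wedge\theta')$ of edges which pass two tests, and in indicators $Y_j(t)$. Each monomial contains at most two such indicators.

Two tests are either incompatible, or they can be glued along their marks to one test. Away from short cycles, an edge passes both exactly when it passes the glued test. A step creates a short cycle only if $e_t$ is near the slot of $t$, which has probability $O(1/t)$. So only $O_{\PP}(\log n)$ short cycles ever occur. By Lemmas~\ref{path}(b) and~\ref{linear}, each of $\delta_t$, $x_t(\theta)$ and $x_t(\theta\wedge\theta')$ therefore differs from a rational constant by terms whose absolute values sum to $o_{\PP}(n)$.

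A product of two indicators is identically zero or is again an indicator $Y_j$. The latter belongs to the scheme obtained by superposing the two schemes at the current vertex, with conjunctions as tests. For any such scheme, (\ref{SY}) gives
\[
\sum_{s\leq t}Y_{j+1}(s)=\pi(\theta_j)\sum_{s\leq t}Y_j(s)+o_{\PP}(n)
\]
uniformly in $t$. Iterating this proves (\ref{cov}).

Next, let $R$ be the negligible error in (\ref{lin}). Solving the recursion gives
\[
U(m)=\sum_{s=1}^m\Phi_s\,(\Delta M(s)+\Delta R(s)),\qquad\Phi_s:=\prod_{t=s+1}^m\Big(1+\frac{\Lambda}{t}\Big)=\Big(\frac ms\Big)^{\Lambda}\Big(1+O\Big(\frac1s\Big)\Big).
\]
Since $\Lambda$ is triangular with non-positive diagonal, $\|\Phi_s\|=O((1+\log(m/s))^{C})$. As $\Phi_{s-1}-\Phi_s=\Phi_s\Lambda/s$, summation by parts shows that the contribution of $R$ is negligible.

The remaining sum has martingale differences of size $O(\log^Cn)$. By (\ref{cov}), their conditional covariances, summed and divided by $m$, tend to $\Sigma$ in probability; the times $s\leq\varepsilon m$ contribute $O(\varepsilon\log^{2C}(1/\varepsilon))$. The martingale central limit theorem \cite[Corollary~3.1]{HaHe} applies. Finally, $\Sigma$ is the unique solution of $\Sigma-\Lambda\Sigma-\Sigma\Lambda^{\top}={\mathbf V}$, hence rational.\qed

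\paragraph{The Trident.} Let $K$ be an event with a leaf at each out-port. Its only terminal piece consists of the event and the leaves below $b$ and $r$. The test $\theta_1$ asks whether $e_t$ ends in a leaf. Its pattern $L$ is a single leaf, with $\mu_L=1/2$ and $U_L=O(h^*)$. The other two tests are leaf tests. Hence
\[
\mu_K=\frac12\cdot\frac16\cdot\frac12\cdot\frac12=\frac1{48},\qquad\Lambda_{KK}=-1,
\]
and by (\ref{Sj}),
\[
\Delta M_K(t)=\Big(\frac{D_t(\theta_1)}{4}-\sum_zD_t(K,z)\Big)-\Big(\frac{Y_2(t)}{4}+\frac{Y_3(t)}{2}-\frac1{12}\Big)(\omega_t-\delta_t).
\]
The two terms are conditionally uncorrelated. In the limit, a fraction $1/3$ of the eligible edges end in a leaf, and these include the fraction $1/24$ which belong to a trident. So the first term has variance
\[
\frac12\Big(\frac7{24}\cdot\frac1{16}+\frac1{24}\cdot\frac9{16}-\frac1{24^2}\Big)=\frac{23}{1152}.
\]
The indicators $Y_2$ and $Y_3$ are exclusive and have averages $1/6$ and $1/12$. So the second term has average variance $1/96+1/48-1/144=7/288$. Thus ${\mathbf V}_{KK}=17/384$ and $\Sigma_{KK}={\mathbf V}_{KK}/3$. Since $m=2n-1$, we obtain
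\begin{equation}\label{trident}
\frac{Z_K(m)-n/24}{\sqrt n}\dto N\Big(0,\frac{17}{576}\Big).
\end{equation}

\section{Patterns with Cycles}\label{cycles}

In this section, $K$ is a complete pattern in which every component contains a cycle. We allow $K$ to contain the root, which then counts as a skeleton node with one out-port and time $1$.

A {\it placement} of $K$ assigns distinct vertices of $\cT$ to its events and leaves such that every piece is mapped onto a copy of itself. It determines the image of each node, and it is {\it realized} if this map is an embedding into $\cM_n$.

A placement prescribes, for each non-floating segment, the edge of $\cT$ on which it has to lie. It is {\it feasible} if this edge is eligible by the time of each $a$-node of the segment. Only feasible placements can be realized. An event of $K$ is {\it forced} unless its $a$-node is the earliest one on a floating segment.

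\begin{lmm}\label{exact}
Given $\cT$, a feasible placement is realized with probability
\begin{equation}\label{prod}
\prod_{t\ {\rm forced}}\frac1{w_t}\ \prod_{\substack{t\ {\rm not\ forced}\\ \omega_t=1}}\Big(1-\frac{\kappa_t}{w_t}\Big)\ \leq\ \prod_{t\ {\rm forced}}\frac{4}{t^{2/3}n^{1/3}}.
\end{equation}
Here $\kappa_t$ is the number of forced events before time $t$ plus the number of closed segments whose lower end has time at most $t$.
\end{lmm}

\pf The placement is realized exactly when, at all times, the nodes of each segment which are already present are consecutive and in the right order. Call the edges between them {\it protected}. At a forced step, exactly one choice of $e_t$ preserves this property, and it increases the number of protected edges by one. At any other step, $e_t$ only has to avoid the $\kappa_t$ protected edges. This gives the product.

If the product is positive, then $\kappa_t\leq w_t$ for all $t$. It is then at most
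\[
\prod_{t\ {\rm forced}}\frac{e}{w_t}\cdot\exp\Big(-\sum_{s:\,\omega_s=1}\frac{\kappa_s}{w_s}\Big)\leq\prod_{t\ {\rm forced}}\frac{e}{t}\exp\Big(-\sum_{s>t:\,\omega_s=1}\frac{1}{w_s}\Big).
\]
By (\ref{wt}), the last exponential is at most $(2t/n)^{1/3}$.\qed

\paragraph{Degenerate Limit Laws.} The next lemma shows that short cycles are few, isolated and created late.

\begin{lmm}\label{upper}
Let $K$ be connected with $c\geq1$ independent cycles. Uniformly in $\cT$, the conditional mean of $Z_K(m)$ is $O(1)$. It is $O(n^{-1/3})$ if $c\geq2$ or if $K$ contains the root. Placements which use a time below $\varepsilon m$ contribute $O(\varepsilon^{1/3})$. For disconnected $K$, the bounds for the components multiply.
\end{lmm}

\pf Let $K$ have $p$ pieces. A placement is determined by the times $j_1,\ldots,j_p$ of their top vertices. We split the sum over placements according to which events are forced, which gives boundedly many cases.

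For each forced event, draw an edge from its piece to the piece which hosts its $a$-node. If that node lies on a floating segment, draw the edge instead to the piece containing the event of the earliest node of the segment. The resulting multigraph arises from $K$ by contracting subtrees. So it is connected and has $p-1+c$ edges.

By feasibility, the time of a forced event is at least the top times $j,j'$ of both pieces joined by its edge. Its factor in (\ref{prod}) is therefore at most $4\max(j,j')^{-2/3}n^{-1/3}$, and the sum of this over $j'\leq m$ is $O(1)$.

Fix the piece with the smallest top time $j$, and a spanning tree rooted at it. Bound each of the $c$ edges outside the tree by $4j^{-2/3}n^{-1/3}$. Then sum out the other top times, starting at the leaves of the spanning tree. This leaves $O((j^{-2/3}n^{-1/3})^c)$. Summing over $j\leq m$, over $j\leq\varepsilon m$, or over $j=1$ alone proves the claims. For disconnected $K$, the upper bound in (\ref{prod}) factorizes.\qed

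\vspace*{0.25cm}
A power of the number of short cycles is bounded by a finite sum of counts of unions of short cycles. Hence all its moments are bounded. With probability tending to one, no short cycle is near another one or near the root.

A triangle in a maximal network is an event with a lineage from $a$ to $b$. By (\ref{prod}), the $j$-th factorial moment of the number $\Theta_n$ of triangles in $\cM_n$ is at most $(\sum_{t\leq m}4t^{-2/3}n^{-1/3})^j\leq16^j$. Thus
\begin{equation}\label{expmom}
\sup_n\E\,z^{\Theta_n}<\infty\qquad\text{for every }z\geq1.
\end{equation}

\paragraph{Poisson Limit Laws.} Let $\bar U:=U(m)/\sqrt m$ be the vector from Proposition~\ref{clt}.

\begin{lmm}\label{mixed}
Assume that $K$ does not contain the root and that each of its components has exactly one cycle. There is a constant $\lambda(K)$, multiplicative over components, such that for every bounded Lipschitz function $\psi$,
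\[
\E\big(Z_K(m)\psi(\bar U)\big)=\lambda(K)\,\E\psi(\bar U)+o(1).
\]
\end{lmm}

\pf Let $K$ have $p$ pieces. By the preceding proof, every placement has exactly $p$ forced events. We discard the placements which use a time below $\varepsilon m$, at a cost of $O(\varepsilon^{1/3})$. Each remaining placement is realized with probability $O_\varepsilon(n^{-p})$. So we may also discard those in which two top times are within $Ch^*$ of each other, at a cost of $O_\varepsilon(\E h^*/n)$.

Write the top times as $x_1m,\ldots,x_pm$. If $C$ is large enough, feasibility and the set of forced events now depend only on the order of the $x_i$. For $t\geq\varepsilon m$,
\[
w_t=\frac{3t}{2}+O(h^*),\qquad\sum_{s>t:\,\omega_s=1}\frac1{w_s}=\frac13\log\frac mt+O_\varepsilon\Big(\frac{h^*}{n}\Big).
\]
Hence the probability of being realized is $m^{-p}(f(x_1,\ldots,x_p)+O_\varepsilon(h^*/n))$, where
\[
f:={\bf 1}\{\text{feasible}\}\prod_{\text{forced events}}\frac23\,x^{-2/3}\prod_{\text{closed segments}}x^{1/3}.
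\]
In each factor, $x$ is the variable of the piece to which the event or segment belongs. On $[\varepsilon,1]^p$, the function $f$ is bounded, and it is continuous off the diagonals.

Apply Lemma~\ref{scheme} with special tests only. It shows that a piece with $k$ elements has a copy at $2^{-k}t+o_{\PP}(n)$ of the first $t$ vertices, uniformly in $t$. So the conditional mean number of retained realized placements, given $\cT$, is bounded and converges in probability to $2^{-|K|}\int_{[\varepsilon,1]^p}f$. Here $|K|$ counts the events and leaves of $K$. We put
\begin{equation}\label{lambda}
\lambda(K):=2^{-|K|}\int_{(0,1]^p}f,
\end{equation}
which is finite by Lemma~\ref{upper} and multiplicative over components.

It remains to separate $\psi$. Condition on $\cT$ and on a retained placement being realized. By the proof of Lemma~\ref{exact}, the construction still runs forward: the forced steps are determined by the past, and the other steps choose a uniform unprotected edge. Couple it with the construction conditioned on $\cT$ only, choosing the same edge whenever possible.

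The two graphs have the same nodes and agree before time $\varepsilon m$. If they differ in $d$ edges, an unforced step $t$ chooses different edges with probability $O((d+1)/t)$. Such a step, like each of the $p$ forced steps, increases $d$ by $O(1)$, and no other step increases it. Hence $\E d=O_\varepsilon(1)$ at time $m$. The additional conditioning thus changes $\E(\psi(\bar U)\mid\cT)$ by $O_\varepsilon(n^{-1/2})$. Sum over the placements, and let $n\rightarrow\infty$ and then $\varepsilon\rightarrow0$.\qed

\vspace*{0.25cm}
For the triangle, (\ref{lambda}) gives $\lambda=\frac12\int_0^1\frac23x^{-2/3}\,{\rm d}x=1$.

Now fix $R$ and measure lengths by the number of lineages. Let $\Gamma_R$ be the finite set of connected complete patterns, without the root, which satisfy two conditions. They have exactly one cycle, and it has length at most $R$. All their events and leaves are within distance $R$ of the cycle, and those at distance less than $R$ have no unused port.

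For $K\in\Gamma_R$, let $N_K:=Z_K(m)/\aut(K)$ be the number of occurrences of $K$ in $\cM_n$. With probability tending to one, every cycle of length at most $R$ is the cycle of exactly one such occurrence.

\begin{pro}\label{poisson}
The $N_K$, $K\in\Gamma_R$, converge jointly with $\bar U$ to Poisson variables with means $\lambda(K)/\aut(K)$. These are independent of each other and of the Gaussian limit of $\bar U$.
\end{pro}

\pf A mixed factorial moment counts tuples of distinct occurrences. If two occurrences overlap and their union has only one cycle, then both consist of everything within distance $R$ of that cycle, so they coincide. Hence tuples with an overlap contribute $o(1)$ by Lemma~\ref{upper}. The other tuples are counted by the embeddings of a disjoint union.

By Lemma~\ref{mixed}, the mixed factorial moments, weighted by $\psi(\bar U)$, converge to those of the stated Poisson variables times $\lim\E\psi(\bar U)$. Apply the method of moments \cite[Section~6.1]{JaLuRu} to the weighted measure, for each bounded Lipschitz $\psi\geq1$.\qed

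\section{General Tree-Child Networks}\label{general}

Inserting a reticulation below a free node was used in \cite{FuYuZh,ChFuLiWaYu} to compare networks with different numbers of reticulations. We need an exact version of this idea. Note that a tree-child network has no non-trivial automorphism fixing its leaves, since every node is joined to a leaf by a path of lineages.

\begin{lmm}\label{tilt}
Reweight the law of $\cM_n$ proportionally to $(3/2)^{\Theta_n}$. Then contract each triangle to a single node, independently with probability $1/3$. With uniformly labeled leaves, the result is distributed as $\cN_n$.
\end{lmm}

\pf The triangles of a maximal network are disjoint. Contracting one produces a free node and preserves the tree-child property. Conversely, a free node can be expanded into a triangle in two ways, according to which child is put below the reticulation. So each network with $j$ free nodes corresponds to $2^j$ maximal networks with $j$ marked triangles, and every marked maximal network arises once. Give each mark the weight $1/2$.\qed

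\vspace*{0.25cm}
By (\ref{expmom}), the weight $(3/2)^{\Theta_n}$ is bounded in $L_2$. So after reweighting, events of probability $o(1)$ still have probability $o(1)$, and the number of short cycles still has bounded moments. With probability tending to one, $\Theta_n$ is the sum of those $N_K$ whose cycle is a triangle. Hence Proposition~\ref{poisson} remains true after reweighting, with the means of these $N_K$ multiplied by $3/2$ and nothing else changed. The independent contractions split each of them into two independent Poisson variables.

\vspace*{0.35cm}\noindent{\it Proof of the convergence in Theorem~\ref{main-1}.} Let $d(H)=0$. Deleting the lineages splits $H$ into {\it blocks}, each of which is a leaf or a part of an event. Completing the blocks to events, in all ways of assigning the roles $a$ and $b$, gives a finite list of tree-like complete patterns $K$. An embedding of $H$ into a maximal network extends to an embedding of exactly one member of this list, unless two blocks are mapped into the same event. The latter forces a short cycle.

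Each short cycle and each contraction affects $O(1)$ occurrences. Therefore
\[
\aut(H)\,X_n(H)=\sum_KZ_K(m)+O_{\PP}(1),
\]
and the limit in (A) follows from Proposition~\ref{clt}, with rational $\mu$ and $\sigma^2$.

Let $d(H)\geq1$. After expanding free nodes, an occurrence of $H$ becomes a connected subgraph of bounded size with at least $d(H)$ independent cycles. So $X_n(H)$ is at most a constant times the number of short cycles, and all its moments are bounded. If $d(H)\geq2$, then $X_n(H)=0$ with probability tending to one, which proves (C).

If $d(H)=1$, take $R$ large. With probability tending to one, every occurrence of $H$ belongs to exactly one short cycle. The number of occurrences belonging to a cycle depends only on its type in $\Gamma_R$ and on whether it is contracted. Thus $X_n(H)$ is a fixed combination, with non-negative integer coefficients, of counts with independent Poisson limits. This gives the limit in (B). The joint convergence and the independence follow from Proposition~\ref{poisson}.\qed

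\vspace*{0.35cm}\noindent{\it Proof of Theorem~\ref{main-2}.} Suppose that $F$ has $k$ reticulations and $f$ free nodes. It then has $2k+f$ tree nodes, and counting edges gives $\ell-s=k+f$. It has $k-s+1$ independent cycles, so $d(F)=k-s+1+f=\ell-2s+1$.

Take a network together with an embedding of $F$. Remove the image of $F$ and put a marked leaf on each of the $s$ edges which entered it. This gives a tree-child network with $n-\ell+s$ leaves, of which $s$ are marked in order. Conversely, $F$ can be grafted onto the marked leaves of any such network. Choosing the labels of the leaves of $F$, we obtain
\begin{equation}\label{graft}
\aut(F)\,\E X_n(F)=n^{\underline{\ell}}\ \frac{\TC_{n-\ell+s}}{\TC_n},
\end{equation}
where $n^{\underline{\ell}}:=n(n-1)\cdots(n-\ell+1)$.

The limit law of $T_n$ follows from (\ref{trident}), and it implies $\E T_n\sim n/24$ because $T_n\leq n$. Comparison with (\ref{graft}) gives $\TC_n/\TC_{n-1}\sim12n^2$, which yields the formula for the mean.

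A free node is the top of at most one cherry. So the limit of $C_n$ is Poisson, and its mean is $1/24$. Finally, the triangles have limiting mean $3/2$ after reweighting, and each one survives with probability $2/3$.\qed

\begin{Rem}
The contracted triangles have mean $1/2$, which recovers the theorem of \cite{ChFuLiWaYu} on free nodes. The limit law of $C_n$ alone can also be read off from (\ref{graft}), applied to disjoint cherries, and the expansions in \cite{MaSt2,Po}. For a reticulation whose child is a leaf, (\ref{mu}) gives the density $\mu=3/8$; compare the $5/8$ law in \cite{Po}.
\end{Rem}

\noindent{\it Proof of the non-degeneracy in Theorem~\ref{main-1}.} We extend $H$ to a fringe pattern $F$ as follows. Give a new reticulation child to each tree node which has fewer than two children and no reticulation child. Give all reticulations their missing parents, as new tree nodes, and fill up all out-degrees with new leaves. (If $H$ is a single leaf, take the trident.) Then $d(F)=d(H)$ and $X_n(F)=O(X_n(H))$. By Theorem~\ref{main-2}, $\mu>0$ in (A), and the limit in (B) has positive mean.

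Let $d(H)=0$. If $H$ has no lineage, then $X_n(H)$ is an affine function of $n$ and the number of free nodes, so $\sigma^2=0$. Assume now that $H$ has a lineage. Its blocks form a tree with $q\geq2$ end blocks. Let $z_j$ be the lineage at the $j$-th end block; note that $z_1=z_2$ if there are only two blocks.

For $\xi\in\{0,1\}^q$, we build a forest $F_\xi$. Keep the lineages of $H$ and complete its inner blocks to events. Replace the $j$-th end block as follows, using a new trident $Q_j$.
\begin{itemize}
\item Suppose that the block contains the tail of $z_j$. Then $z_j$ starts at a fixed tree node of $Q_j$ if $\xi_j=0$, and at the reticulation of $Q_j$ if $\xi_j=1$. It takes the place of the leaf there.
\item Suppose that the block contains the head of $z_j$. Take in addition a new leaf. Then $z_j$ ends in this leaf if $\xi_j=0$, and in a fixed tree node of $Q_j$ if $\xi_j=1$. Whichever of the two is not used forms a separate component.
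\end{itemize}
Finally, put leaves on all unused out-ports. We count an isolated leaf as an entry. All $F_\xi$ have the same number $k$ of reticulations and the same number $p$ of components. They have $k+p$ entries and $2k+p$ leaves.

Graft $F_\xi$ onto the $k+p$ marked leaves of a uniform network with $n-k$ leaves, and call the result $\cN^\xi$. These networks have the same nodes, and changing $\xi_j$ exchanges the endpoints of two lineages, one of which is $z_j$. Write $\emb(H,\cdot)$ for the number of embeddings of $H$, and put
\[
\chi:=\sum_\xi(-1)^{|\xi|}\,\emb(H,\cN^\xi),\qquad|\xi|:=\xi_1+\cdots+\xi_q.
\]
Then $\chi=O(1)$. With probability tending to one, the marked leaves are far apart. We claim that in this case $\chi$ is non-zero, with a sign which depends only on $H$.

An embedding which, for some $j$, uses neither of the two lineages affected by $\xi_j$ cancels with the same map after changing the first such $\xi_j$. Any other embedding uses all the $z_j$, because $H$ is connected and the marked leaves are far apart. It then uses all lineages between the $z_j$, and these are already as many as $H$ has. So it maps the tree of blocks of $H$ isomorphically onto its modified copy in $F_\xi$.

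For such an embedding, $|\xi|$ is the number of end blocks of $H$ whose lineage either ends there in a tree node or starts there at a reticulation. This number depends only on $H$, and at least one such embedding exists. The claim follows.

The bijection behind (\ref{graft}) shows that, for every function $g$ which ignores the leaf labels,
\[
\E\big(\emb(F_\xi,\cN_n)\,g(\cN_n)\big)=A_n\,\E g(\cN^\xi),\qquad A_n:=n^{\underline{2k+p}}\,\frac{\TC_{n-k}}{\TC_n}\sim\frac{n^p}{12^k}.
\]
Let $S:=\sum_\xi(-1)^{|\xi|}\,\emb(F_\xi,\cdot)$. The values $S(\cN^\xi)$ differ from each other by $O(n^{p-1})$, so the choice $g=S$ gives $\E S(\cN_n)^2=O(n^{2p-1})$.

Next, choose $g=\sin W$ with $W:=(\emb(H,\cdot)-\aut(H)\mu n)/\sqrt n$. By Taylor's formula,
\[
\E\big(S(\cN_n)\sin W(\cN_n)\big)=\frac{A_n}{\sqrt n}\Big(\E\big(\chi\cos W(\cN^{\bf 0})\big)+o(1)\Big).
\]
Suppose that $\sigma^2=0$. Then $W(\cN_n)\rightarrow0$ in probability. The same holds for $W(\cN^{\bf 0})$, since $\cN^{\bf 0}$ differs from a uniform network in $O(1)$ edges. By the claim, the right-hand side is at least $(12^{-k}+o(1))n^{p-1/2}$ in absolute value. By Cauchy--Schwarz, the left-hand side is $o(n^{p-1/2})$. This contradiction completes the proof of Theorem~\ref{main-1}.\qed

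\vspace*{0.35cm}\noindent{\it Proof of Corollary~\ref{local}.} The network $\cN_n$ has $4n+O_{\PP}(1)$ nodes. Only $O_{\PP}(1)$ of them are near the root, a free node or a short cycle. The neighborhood of any other node is a pattern $H$ of defect $0$. The number of nodes with a given such neighborhood is a constant multiple of $X_n(H)$, up to $O_{\PP}(1)$. Now apply Theorem~\ref{main-1}(A).\qed

\section{Conclusion}\label{con}

The limit law of every pattern count in a uniform tree-child network falls into one of three types, and the defect of the pattern decides which. The compound Poisson laws cannot be replaced by Poisson laws. For example, let $H$ be a free node whose children are two tree nodes, one of which has a leaf as a child. The pattern in which both children have a leaf also has defect $1$, so it occurs with probability bounded away from zero. It contains two occurrences of $H$ at the same free node, and therefore $\Pi_2$ has positive mean.

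Several questions remain. In case (A) we have proved convergence in distribution only, and neither convergence of higher moments nor a rate. The local limit is determined by the densities (\ref{mu}), but a direct construction of it would be preferable. Finally, it is natural to ask for the analogue of Theorem~\ref{main-1} for normal networks, and for tree-child networks with about $\alpha n$ reticulations, where $0<\alpha<1$. In the latter model free nodes are no longer rare, so we expect that only the cycles contribute to the defect.

\end{document}
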